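\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{Identifying spherical and other Seifert fibered spaces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, oriented, triangulated 3-manifold about which we know only that it is Seifert fibered. We give a deterministic polynomial-time algorithm that decides whether $M$ is spherical, and if so names it. When the base is orientable, we also find the geometry of $M$, and we name $M$ unless its base is a hyperbolic orbifold of genus 0. In that case, if the number of exceptional fibers is bounded, we find the base orbifold and the Euler number, which is enough to name every Brieskorn homology sphere. The tools are the LMO invariant in bounded degree and a sparse Fourier transform of Reidemeister torsion.
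\end{abstract}

\maketitle

\section{Introduction}

A triangulation can hide a simple 3-manifold very well, and no polynomial-time algorithm is known even for recognizing $S^3$. One can hope to do better given a promise that the manifold lies in a classified family. Kuperberg \cite{K} showed that the parameters of a triangulated, oriented lens space can be found in polynomial time. Here we weaken the promise from lens spaces to Seifert fibered spaces. To \emph{identify} such a manifold will mean to output lens space parameters or Seifert invariants, in binary, for its oriented homeomorphism type.

\begin{theorem} \label{th:main}
Let $M$ be a closed, connected, oriented 3-manifold triangulated with $t$ tetrahedra, with the promise that $M$ has a Seifert fibration over an orientable base. No information about the fibration is given. There are deterministic algorithms for the following tasks.
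\begin{enumerate}
\item[(a)] Find the Thurston geometry of $M$ and the genus of the base, in time polynomial in $t$.
\item[(b)] Identify $M$ in time polynomial in $t$, unless the base is a hyperbolic orbifold of genus $0$.
\item[(c)] In the remaining case, find the Euler number and the multiplicities of the exceptional fibers, and identify $M$ if the multiplicities are pairwise coprime. The time is polynomial in $t$ for each fixed bound on the number of distinct multiplicities. No such bound is needed if the Euler number is $0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) allow any genus and any number of exceptional fibers. Part (c) identifies all Brieskorn homology spheres $\Sigma(p_1,p_2,p_3)$. For spherical manifolds, we can drop the hypothesis on the base.

\begin{corollary} \label{c:main}
Let $M$ be a closed, connected, oriented, triangulated 3-manifold that is promised to be Seifert fibered. In deterministic polynomial time, we can decide whether $M$ is spherical and, if it is, identify it. In particular, we can decide whether $M$ is a lens space and whether $M \cong S^3$.
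\end{corollary}

The closest earlier results need a certificate from a prover. Lackenby and Schleimer \cite{LS} showed that recognizing spherical manifolds is in $\mathsf{NP}$, and that naming a manifold promised to be spherical is in $\mathsf{FNP}$. Hoffman and Petersen \cite{HP} showed that lens space recognition is in $\mathsf{coNP}$ for Seifert fibered input. Corollary~\ref{c:main} solves the last two problems in polynomial time. Without a promise, recognizing $S^3$ is in $\mathsf{NP}$ \cite{Sch}. It is in $\mathsf{coNP}$ under the generalized Riemann hypothesis \cite{Z}, or under a weaker hypothesis whose proof was recently announced \cite{BS}.

Kuperberg's algorithm evaluates Reidemeister torsion numerically at characters of $H_1(M)$. A homology sphere has no non-trivial characters, so in genus 0 we turn to the Le--Murakami--Ohtsuki (LMO) invariant \cite{LMO}. Bar-Natan and Lawrence \cite{BL} calculated it for Seifert rational homology spheres over $S^2$, and showed that the entire series separates those that are integer homology spheres. We show that a bounded number of terms yields the Euler number and a bounded number of multiplicities, whatever the homology, and also reveals when there are too many multiplicities. The key is an identity in degree 4 between the $\fsl_2$ and $\fsl_3$ weight systems.

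In positive genus, we keep the idea of numerical torsion. The torsion now has an unbounded number of factors, so we cannot unpack it by solving a few quadratic equations as in \cite{K}. Instead we take its logarithm in a small cover of $M$. M\"obius inversion turns the logarithm into a sparse sum of characters, whose frequencies are the homology classes of the fibers. The linking form then supplies the Seifert invariants.

Some questions stay open. In part (c), we do not know how to allow many distinct multiplicities, nor how to finish the identification when they have common factors. We treat non-orientable bases only in Corollary~\ref{c:main}, and we do not test whether $M$ is Seifert fibered in the first place.

\section{Seifert fibered spaces and their sizes}

See \cite{Scott} for the standard facts about Seifert fibrations that we use. Let $F$ be an oriented surface of genus $g$ with boundary curves $x_0,\dots,x_r$, and let $h$ be the circle factor of $F \times S^1$. We obtain $M$ by Dehn filling along the slopes $p_ix_i+q_ih$. Here $p_0=1$ and $q_0 \in \Z$, while $0<q_i<p_i$ are coprime for $i \ge 1$. The numbers $p_1,\dots,p_r$ are the \emph{multiplicities}. Our orientation convention is that if $g=0$, then $M$ is surgery on an unknot with coefficient $-q_0$ and on $r$ of its meridians with coefficients $p_i/q_i$. Define
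\[ w_0 = 2-2g-r, \qquad w_1 = \dots = w_r = 1, \qquad e = \sum_{i=0}^r \frac{q_i}{p_i}. \]
We call $e$ the Euler number (many authors use $-e$). The oriented manifold is determined by $g$, $e$, and the fractions $q_i/p_i$ with $i \ge 1$. Its geometry is determined by whether $e=0$ and by the sign of the orbifold Euler characteristic $\chi_{\mathrm{orb}} = \sum w_i/p_i$. The base is hyperbolic when $\chi_{\mathrm{orb}}<0$.

The multiplicities can be exponential in $t$. For instance, if each $q_i/p_i$ is a ratio of consecutive Fibonacci numbers, then the $i$th filling can be layered from $O(\log p_i)$ tetrahedra, as in \cite[Sec.~2]{K}. On the other hand, $g$ and $r$ are small.

\begin{lemma} \label{l:size}
We have $4g+r \le 2t+4$.
\end{lemma}

\begin{proof}
Since $-\chi_{\mathrm{orb}} \ge 2g-2+r/2$, we may assume that the base is hyperbolic. It then has a surface cover of some degree $d$. The orbifold group is a quotient of $\pi_1(M)$, which has $t+1$ generators. Schreier's formula gives $2-d\chi_{\mathrm{orb}} \le dt+1$, so $-\chi_{\mathrm{orb}} < t$.
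\end{proof}

Let $H = H_1(M;\Z)$, and let $c_i \in H$ be the core of the $i$th filling, with $c_0=h$. Then
\begin{equation} \label{e:homology}
H = \Z^{2g} \oplus \Big\langle c_0,\dots,c_r \Bigm| p_ic_i = c_0,\ \sum_{i=0}^r q_ic_i = 0 \Big\rangle.
\end{equation}
If $e=0$, then $h$ has infinite order and $H$ has rank $2g+1$. If $e \ne 0$, then $H$ has rank $2g$ and
\begin{equation} \label{e:order}
|\Tor H| = |e|\,p_1\cdots p_r.
\end{equation}
Let $\lk$ be the $\Q/\Z$-valued linking form on $\Tor H$. The signs in the two linking formulas below depend only on conventions, not on $M$.

\begin{lemma} \label{l:link}
If $e \ne 0$, then $\lk(h,h) = \pm 1/e$. For any $e$, suppose that each multiplicity occurs at least three times, and let $i,j,l \ge 1$ be distinct. Then $c_i$ has order $p_i$ modulo $h$, it differs from $c_j$ and $-c_j$, and $p_i$ divides $|\Tor H|$. If $p_i=p_j=p_l=p$ and $q_iq_i^* \equiv 1 \pmod p$, then
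\[ \lk(c_i-c_j,\,c_i-c_l) = \pm q_i^*/p. \]
\end{lemma}

\begin{proof}
The exterior of $c_0$ contains a horizontal surface that meets a regular fiber $P = \prod p_i$ times. Its boundary is $P(x_0+q_0h) - Peh$. Thus $Pe\,c_0$ bounds a 2-chain that meets a regular fiber $\pm P$ times, which proves the first claim.

Modulo $h$, the classes $c_1,\dots,c_r$ generate the quotient of $\bigoplus \Z/p_i$ by the vector $(q_1,\dots,q_r)$. The $i$th coordinate of $n$ times this vector vanishes exactly when $p_i \mid n$. So each non-zero multiple has at least three non-zero coordinates. Hence $c_i$ has order $p_i$ modulo $h$, and $c_i \ne \pm c_j$. If $p_i=p_j=p$, it also follows that $c_i-c_j$ has order exactly $p$ in $H$.

The annulus over an arc from the $i$th cone point to the $j$th is a 2-chain with boundary $p(c_i-c_j)$, and it misses $c_l$. Push $c_i$ to a longitude $ux_i+vh$ of its solid torus, where $pv-q_iu=1$. The annulus meets the boundary of this solid torus in one fiber, so it meets the longitude $\pm u$ times. Finally, $u \equiv -q_i^* \pmod p$.
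\end{proof}

Both of our invariants will see the multiplicities through the signed measure
\begin{equation} \label{e:measure}
\nu_a = \sum_{i=0}^r w_i\,\delta_{a/p_i^2}, \qquad \text{with moments} \qquad s_j = a^j\sum_{i=0}^r w_i\,p_i^{-2j},
\end{equation}
for some $a \in \Q$. If $a \ne 0$ and $w_0<0$, then $a$ is the only atom of negative weight, and $\nu_a$ determines $a$ and $p_1,\dots,p_r$.

We freely use polynomial-time algorithms for exact linear algebra \cite{Ed}, Smith normal form \cite{KB}, and rational roots of polynomials \cite{LLL}. With them we can compute homology, cup products, Poincar\'e duality, and the linking form of a triangulated 3-manifold in polynomial time.

\section{Reidemeister torsion}

We recall two formulas for torsion; a general reference is \cite{Tu}. Let $\psi$ be a non-trivial homomorphism from $H$ to the multiplicative group of a field. If the twisted chain complex is acyclic, it has a torsion $\tau(\psi)$, defined up to a factor in $\pm\psi(H)$. (This is the reciprocal of the torsion in \cite{K}.)

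Suppose that $\psi(h) \ne 1$. Then $F \times S^1$, its boundary tori, and the filling solid tori are all acyclic. Their torsions are $(\psi(h)-1)^{2g+r-1}$, $1$, and $(\psi(c_i)-1)^{-1}$. By multiplicativity, $M$ is acyclic and
\begin{equation} \label{e:torsion}
\tau(\psi) = \prod_{i=0}^r (\psi(c_i)-1)^{-w_i}.
\end{equation}

To calculate from a triangulation, we follow \cite[Sec.~4]{K}. A spanning tree and a dual spanning tree reduce it to a cellulation with one vertex and one 3-cell. Over $\Z[H]$, each entry of $\partial_1$ and $\partial_3$ is a difference of two elements of $H$. The matrix $\partial_2$ is square of size $O(t)$, and each entry is a signed sum of $O(t)$ elements of $H$. Since $\psi$ is non-trivial, there are entries $(\partial_3)_j$ and $(\partial_1)_l$ that it does not annihilate. If $\partial_2^{(j,l)}$ omits the corresponding column and row, then in the acyclic case
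\begin{equation} \label{e:minor}
\tau(\psi) = \frac{\psi(\det \partial_2^{(j,l)})}{\psi((\partial_3)_j)\,\psi((\partial_1)_l)}.
\end{equation}

\section{The LMO invariant}

We use the \AA rhus description \cite{Aa} of the LMO invariant, normalized as in \cite[Sec.~1.1]{BL}. A diagram is a vertex-oriented unitrivalent graph, modulo the AS and IHX relations, and its degree is half its number of vertices. Diagrams multiply by disjoint union. A \emph{strut} $x {\frown} y$ is a single edge with legs labeled $x$ and $y$. The pairing $\langle A,B\rangle$ sums over all ways to glue all legs of $A$ to all legs of $B$, matching labels.

Let $M$ be a rational homology sphere obtained by surgery on a framed link with linking matrix $\Lambda$. Take the Kontsevich integral of the link, multiply each component by the value of the unknot, cut each component at a base point, and apply the inverse of the PBW symmetrization map. The result has the form $P\exp(\frac12\sum \Lambda_{ij}\,x_i{\frown}x_j)$, where $P$ has no struts. Then
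\begin{equation} \label{e:aarhus}
Z(M) = Z_+^{-\sigma_+}Z_-^{-\sigma_-}\Big\langle \exp\Big(-\frac12\sum (\Lambda^{-1})_{ij}\,x_i{\frown}x_j\Big),\,P\Big\rangle.
\end{equation}
Here $\sigma_\pm$ count the positive and negative eigenvalues of $\Lambda$, and $Z_\pm$ is the value of the pairing for the $\pm1$-framed unknot.

Let $\omega_{2j}$ be the wheel with $2j$ legs, all labeled $x$. Put
\[ \Omega_{x/p} = \exp\sum_{j\ge1} b_{2j}\,p^{-2j}\omega_{2j}, \qquad \sum_{j \ge 1} b_{2j}z^{2j} = \frac12\log\frac{\sinh(z/2)}{z/2}, \]
and let $\Omega = \Omega_{x/1}$. Every $b_{2j}$ is non-zero, and $b_2 = 1/48$, $b_4=-1/5760$, $b_6 = 1/362880$. Let $S(q/p) = 12s(q,p)$, where $s$ is the Dedekind sum. This is an odd function of $q/p \in \Q/\Z$, with $S(1/p) = (p-1)(p-2)/p$.

\begin{theorem}[Bar-Natan--Lawrence {\cite[Sec.~5]{BL}}] \label{th:bl}
If $g=0$ and $e \ne 0$, then
\[ \langle\Omega,\Omega\rangle\, Z(M) = \exp(\lambda\theta)\Big\langle \exp\Big(\frac{x{\frown}x}{2e}\Big),\ \prod_{i=0}^r \Omega_{x/p_i}^{w_i}\Big\rangle, \]
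where $\theta$ is the theta graph and
\[ 48\lambda = e - 3\operatorname{sign}(e) - \sum_{i=1}^r S(q_i/p_i). \]
\end{theorem}

We want to solve this formula for the moments of $\nu_{1/e}$. The obstacle is that degree 1 mixes $s_1$ with the unknown Dedekind sums. Low-degree Gaussian calculations of the following kind were made for Seifert spaces by Mari\~no \cite{Ma}.

\begin{proposition} \label{p:invert}
Suppose that $g=0$ and $e \ne 0$, and fix $d \ge 4$. From $Z(M)$ through degree $d$, we can decide whether $r \le 2$. If $r \ge 3$, we can also compute $\lambda$ and the moments $s_0,\dots,s_d$ of $\nu_{1/e}$. The number of arithmetic operations depends only on $d$.
\end{proposition}

\begin{proof}
Let $\fg$ be a simple Lie algebra of dimension $D$, with its Killing form. Its weight system is multiplicative, sends $\theta$ to $D$, and sends $\omega_{2j}$ to the polynomial $T_j(x) = \operatorname{tr}(\operatorname{ad}x)^{2j}$. Pairing with $\exp(x{\frown}x/2)$ becomes the expectation $\Ex$ for a standard Gaussian vector $x$. We take $x$ in $\sqrt{-1}$ times the compact form of $\fg$, so that $T_1 = |x|^2$.

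Apply the weight system to the degree $j$ part of $\log(\langle\Omega,\Omega\rangle Z(M))$, divide by $D$, and call the result $\ell_j(\fg)$. With $y_j = b_{2j}s_j$, Theorem~\ref{th:bl} gives the identity of formal series
\begin{equation} \label{e:gauss}
\sum_{j \ge 1} \ell_j\hbar^j = \lambda\hbar + \frac1D\log\Ex\Big[\exp\sum_{j\ge1} y_jT_j\hbar^j\Big].
\end{equation}
Let $u = 2y_1 = s_1/24$. If $Q$ is homogeneous of degree $2j$, then
\[ \Ex[\exp(u\hbar T_1/2)\,Q] = (1-u\hbar)^{-D/2-j}\,\Ex[Q]. \]
So the right side of \eqref{e:gauss} equals
\[ \lambda\hbar - \frac12\log(1-u\hbar) + \frac1D\log\Ex\Big[\exp\sum_{j\ge2} y_jT_j\Big(\frac{\hbar}{1-u\hbar}\Big)^j\Big]. \]
Writing $m_j = \Ex[T_j]/D$ and $v = \operatorname{Var}(T_2)/D$, we obtain
\begin{align*}
\ell_1 &= \lambda + u/2, \\
\ell_2 &= u^2/4 + m_2y_2, \\
\ell_3 &= u^3/6 + 2m_2uy_2 + m_3y_3, \\
\ell_4 &= u^4/8 + 3m_2u^2y_2 + 3m_3uy_3 + m_4y_4 + vy_2^2/2.
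\end{align*}

To find the constants, we use $\Ex[T_1^j] = D(D+2)\cdots(D+2j-2)$. For $\fsl_2$ we have $T_j = 2(T_1/2)^j$. For $\fsl_3$, the roots are $\pm\rho\cos(\vartheta+2\pi n/3)$ in suitably scaled polar coordinates on the Cartan plane. Thus $T_1 = 3\rho^2$ and
\[ T_2 = \frac{T_1^2}{4}, \qquad T_3 = \frac{10+\cos6\vartheta}{144}\,T_1^3, \qquad T_4 = \frac{35+8\cos6\vartheta}{1728}\,T_1^4. \]
By the Weyl integration formula, $\vartheta$ is independent of $T_1$ and has density proportional to $\cos^2 3\vartheta$, so $\Ex[\cos 6\vartheta] = 1/2$. This gives
\[ \begin{array}{c|cccc}
 & m_2 & m_3 & m_4 & v \\ \hline
\fsl_2 & 5/2 & 35/4 & 315/8 & 60 \\
\fsl_3 & 5/2 & 35/4 & 455/12 & 55
\end{array} \]
In particular, $\ell_2$ and $\ell_3$ are the same for both algebras. We can eliminate $y_4$:
\[ 27\ell_4(\fsl_3) - 26\ell_4(\fsl_2) = \frac{u^4}8 + \frac{15}2u^2y_2 + \frac{105}4uy_3 - \frac{75}2y_2^2. \]
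Adding $6\ell_2^2 = \frac38u^4 + \frac{15}2u^2y_2 + \frac{75}2y_2^2$ yields the key identity
\begin{equation} \label{e:key}
27\ell_4(\fsl_3) - 26\ell_4(\fsl_2) + 6\ell_2^2 = 3u\ell_3.
\end{equation}

Substituting the values of $b_2$, $b_4$, and $b_6$ gives $24^3\ell_3 = (s_1^3-3s_1s_2+2s_3)/6$. By Newton's identities, this is $e^{-3}$ times the coefficient of $z^3$ in
\[ (1+z)^{2-r}\prod_{i=1}^r\Big(1+\frac z{p_i^2}\Big) = (1+z)^2\prod_{i=1}^r\Big(1-(1-p_i^{-2})\frac z{1+z}\Big). \]
Expand the last product in powers of $z/(1+z)$. The powers $0$, $1$, and $2$ contribute polynomials of degree at most 2, and the powers above 3 contribute $O(z^4)$. Therefore
\[ \ell_3 = -\frac1{(24e)^3}\sum_{1 \le i<j<l \le r}(1-p_i^{-2})(1-p_j^{-2})(1-p_l^{-2}). \]
Every summand is positive, so $\ell_3=0$ if and only if $r \le 2$.

If $r \ge 3$, then \eqref{e:key} gives us $u$ and thus $s_1$, and $\ell_1$ gives us $\lambda$. For $j \ge 2$, equation \eqref{e:gauss} expresses $\ell_j(\fsl_2)$ as $m_jb_{2j}s_j$ plus a universal polynomial in $s_1,\dots,s_{j-1}$. As $m_jb_{2j} \ne 0$, we can solve for the moments in turn. Finally, $s_0=2$.
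\end{proof}

\section{Small surgery diagrams}

Formula \eqref{e:aarhus} needs a surgery diagram. Costantino and Thurston \cite{CT} showed that a triangulated 3-manifold bounds a 4-manifold of quadratic size, and they pointed out applications to computing invariants. The next statement is close to their results. We prove it directly, using the Morse-theoretic idea of Hatcher and Thurston \cite{HT}.

\begin{proposition} \label{p:surgery}
A triangulation of a closed, connected, oriented 3-manifold $M$ can be converted in polynomial time to a diagram of a framed link in $S^3$ whose surgery is $M$.
\end{proposition}

\begin{proof}
Suppose that a multicurve $C$ cuts a closed, oriented surface $\Sigma$ into planar pieces. Let $V(C)$ be the handlebody with boundary $\Sigma$ in which the curves of $C$ bound disks. Any curve disjoint from $C$ also bounds a disk, so enlarging $C$ does not change $V(C)$.

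The boundary $\Sigma$ of a neighborhood of the 1-skeleton gives a Heegaard splitting $M = V(\alpha) \cup V(\beta)$. The cut systems $\alpha$ and $\beta$ are subcomplexes of a simplicial triangulation of $\Sigma$ of size $O(t)$.

We first embed $V(\alpha)$ in $\R^3$. Cut $\Sigma$ along $\alpha$ and cone the two copies of $\alpha_i$ to points $v_i^\pm$. Draw the resulting triangulated sphere in the plane with straight edges and polynomially bounded integer vertices \cite{FPP}, with the outer triangle away from the cones. After a linear change of coordinates, the points $v_i^\pm$ have distinct $x$-coordinates. Apply a shear $(x,y) \mapsto (x,y+\eta(x))$, where $\eta$ is piecewise linear with $O(t)$ pieces, to move both $v_i^+$ and $v_i^-$ to the line $y=i$.

Put this drawing on the top of a solid box. Join small squares around $v_i^\pm$ by a thin rectangular arch over the line $y=i$, and reconnect the strands of $\beta$ along the arch, with at most one turn around it. (Twisting along $\alpha_i$ does not affect $M$.) Reflecting if necessary, we get an oriented copy of $V(\alpha)$. Its complement in $S^3$ is $V(\gamma)$, where $\gamma_i$ runs under the $i$th arch and back along $y=i$. We can triangulate this copy of $\Sigma$ by flat triangles so that $\beta$ and $\gamma$ are subcomplexes, with polynomial total bit complexity.

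Now choose an ordering of the edges of $\Sigma$. Let $\Sigma_j$ be a regular neighborhood of the vertices and the first $j$ edges, with $\Sigma_j$ in the interior of $\Sigma_{j+1}$. The multicurve $\bigcup_j\partial\Sigma_j$ cuts $\Sigma$ into disks, annuli, and pairs of pants, so it defines a handlebody. This handlebody is $V(\gamma)$ if the edges of $\gamma$ come first, and $V(\beta)$ if those of $\beta$ come first. We can pass from one such ordering to the other by polynomially many adjacent transpositions.

Transposing edges $j$ and $j+1$ changes only $\partial\Sigma_j$; let $C$ be the union of the other curves. The region between $\partial\Sigma_{j-1}$ and $\partial\Sigma_{j+1}$ has Euler characteristic $-2$, and each of its components has at least two boundary circles. If they are all planar, then both handlebodies equal $V(C)$.

Otherwise one component is a twice-punctured torus and the rest are annuli. In this case the two edges are bands attached to the same circle of $\partial\Sigma_{j-1}$ with alternating feet. Each band, closed up by an arc of that circle, is parallel to a curve of the corresponding $\partial\Sigma_j$. These two curves $a$ and $a'$ can be isotoped to meet once, and the two handlebodies are $V(C \cup a)$ and $V(C \cup a')$. The boundary of a neighborhood of $a \cup a'$ bounds a disk in both. This disk cuts off a solid torus with meridian $a$ or $a'$, and the other sides agree. Hence $V(C \cup a')$ is obtained from $V(C \cup a)$ by pushing $a'$ into the interior, where it is the core of that solid torus, and doing surgery with the surface framing.

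Thus $M$ is surgery on polynomially many curves that lie on parallel copies of $\Sigma$ in $V(\gamma)$, with later curves closer to $\Sigma$. Each is a boundary component of a neighborhood of a subgraph, so it is a polygon of polynomial bit complexity. A generic projection of these polygons and their surface push-offs gives the diagram and the framings.
\end{proof}

\begin{proposition} \label{p:lmo}
For each fixed $d$, we can compute $Z(M)$ through degree $d$ in polynomial time from a triangulation of a rational homology sphere $M$.
\end{proposition}

\begin{proof}
Take the link from Proposition~\ref{p:surgery}. A strutless diagram with at most $2d$ trivalent vertices has at most $6d$ legs, so we only need $P$ through degree $4d$.

We compute the truncated Kontsevich integral by the method of Bar-Natan \cite{BN}. Write the link, with its base points, as a product of polynomially many elementary parenthesized tangles, and fix a rational associator. Through degree $4d$, each factor is 1 plus polynomially many chord diagrams with coefficients from a fixed finite set. We multiply the factors in order, without imposing relations. A skeleton with $m$ components carries only $O(m^{8d})$ chord diagrams of degree at most $4d$. Each coefficient is a sum of polynomially many products of at most $4d$ fixed rational numbers. So all partial products have polynomial size. The same applies to the unknot factors.

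Each chord diagram touches at most $8d$ components, so the inverse PBW map can be applied to it by table lookup. Discarding the diagrams with struts leaves $P$. Each term of $P$ has boundedly many gluings in \eqref{e:aarhus}, and $\Lambda^{-1}$ and $\sigma_\pm$ come from exact linear algebra.
\end{proof}

\section{Sparse sums}

This section contains three recovery lemmas with no topology in them. In the first, a \emph{measure} is a finite integer combination of point masses at rational numbers, and $s_j$ is its $j$th moment. Part (a) is Prony's classical method.

\begin{lemma} \label{l:prony}
The following take polynomial time in the size of the given moments.
\begin{enumerate}
\item[(a)] Recover a measure with at most $m$ atoms from $s_0,\dots,s_{2m}$.
\item[(b)] Given $s_0,\dots,s_{2n+2}$ for a measure $\nu$ with exactly one atom of negative weight, decide whether $\nu$ has at most $n$ other atoms, and if so recover it.
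\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $(s_{i+j})_{0\le i,j\le m}$ is $V^TWV$, where $W$ is the diagonal matrix of weights and $V$ is a Vandermonde matrix of full row rank. Its kernel consists of the polynomials of degree at most $m$ that vanish at the atoms. The atoms are the roots of the monic one of least degree, and the weights then solve a linear system.

(b) Attempt (a) with $m=n+1$. Accept if it produces a measure $\nu'$ with the given moments, one negative atom, and at most $n$ positive atoms $a_i'$. This succeeds if $\nu$ has at most $n$ positive atoms. Conversely, suppose that it succeeds, and let $a$ be the negative atom of $\nu$. The polynomial $Q(x) = (x-a)^2\prod(x-a_i')^2$ has degree at most $2n+2$, so
\[ 0 \le \int Q\,d\nu = \int Q\,d\nu' \le 0. \]
Thus both measures are supported on the at most $n+1$ roots of $Q$. Their moments agree, so $\nu = \nu'$.
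\end{proof}

The next lemma extracts a single character from the logarithm $f(z) = -\log|1-z|$. Here $\mu$ is the M\"obius function.

\begin{lemma} \label{l:mobius}
Let $z^N=1$, let $k$ be an odd prime that does not divide $N$, and let $\zeta = \exp(2\pi i/k)$. For $n \in (\Z/k)^\times$, define
\[ B(z,n) = \frac2k\sum_{d\le\sqrt k}\frac{\mu(d)}d\sum_{m=1}^{k-1} f(z^d\zeta^m)\,\zeta^{-mn/d}, \]
where $n/d$ is taken in $\Z/k$. Up to an error $O(k^{-1/4}\log(Nk))$ with an absolute constant, $B(z,n)$ equals $z^{\pm1}$ if $n=\pm1$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $[n]$ be the representative of $n$ in $(-k/2,k/2)$. We first claim that
\begin{equation} \label{e:fourier}
\frac1k\sum_{m=1}^{k-1}f(z\zeta^m)\,\zeta^{-mn} = \frac{z^{[n]}}{2|[n]|} + O(k^{-1/2}\log(Nk)).
\end{equation}
Let $\rho = 1-k^{-1/2}$. For $|w|=1$ we have $f(\rho w) = \sum_{j\ne0}\rho^{|j|}w^j/(2|j|)$, so
\[ \frac1k\sum_{m=0}^{k-1}f(\rho z\zeta^m)\,\zeta^{-mn} = \sum_{j\equiv n}\frac{\rho^{|j|}z^j}{2|j|}. \]
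The term $j=[n]$ is within $1-\rho$ of the main term of \eqref{e:fourier}. The others have $|j|>k/2$ and total at most $2/(k(1-\rho)) = 2k^{-1/2}$. Omitting $m=0$ costs $O(k^{-1}\log k)$.

It remains to remove $\rho$. Since $|1-\rho w| \ge |1-w|/2$, we have
\[ |f(w)-f(\rho w)| \le \frac{2(1-\rho)}{|1-w|}. \]
Sum this over the points $w = z\zeta^m$ with $m \ne 0$, except for the two nearest to 1. The total is $O((1-\rho)k\log k)$. The two nearest points are $Nk$th roots of unity other than 1, so at each of them the difference is $O(\log(Nk))$. Dividing by $k$ proves \eqref{e:fourier}.

Now take $n=[n]$ and put $n_d = d\,[n/d]$. By \eqref{e:fourier},
\[ B(z,n) = \sum_{d\le\sqrt k}\mu(d)\frac{z^{n_d}}{|n_d|} + O(k^{-1/2}\log k\,\log(Nk)). \]
We have $n_d \equiv n \pmod k$. If $d \mid n$, then $n_d=n$, and otherwise $|n_d|>k/2$. The terms of the second kind total $O(k^{-1/2})$. If $|n| \le \sqrt k$, those of the first kind total $z^n|n|^{-1}\sum_{d\mid n}\mu(d)$, which is the asserted value. If $|n|>\sqrt k$, they total at most $2|n|^{-1/2} < 2k^{-1/4}$, since $n$ has at most $2\sqrt{|n|}$ positive divisors.
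\end{proof}

The last lemma is a sparse Fourier transform, based on the search method of Goldreich and Levin \cite{GL}. Akavia \cite{Ak} gave a deterministic algorithm of this kind for all finite abelian groups. We prove the special case that we need, with worst-case errors.

\begin{lemma} \label{l:sparse}
Let $C \subseteq (\Z/N)^n$ be an unknown set of at most $R$ elements. Suppose that an oracle returns $\sum_{c\in C}\psi(c)$ to within $1/10$ for any character $\psi$. Then we can find $C$ in deterministic time polynomial in $R$, $n$, and $\log N$.
\end{lemma}

\begin{proof}
Let $\epsilon = 1/(100R)$. We go through stages $(j,L)$, where $j$ runs from 1 to $n$ and, for each $j$, $L$ runs down through the powers of 2 from $2^{\lceil\log_2N\rceil}$ to 1. A \emph{cell} at this stage prescribes $x_1,\dots,x_{j-1}$ and confines $x_j \in [0,N)$ to an interval $[mL,(m+1)L)$. Its \emph{corner} is its point with $x_j=mL$ and all later coordinates 0. We maintain a list of $O(R^3)$ cells that covers $C$. Passing to the next stage at most doubles the list, so it suffices to show how to prune it.

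Consider the characters $\exp(2\pi i(m_1x_1+\dots+m_jx_j)/N)$, where $0 \le m_j < \lceil\epsilon N/L\rceil$ and the other $m_l$ range over $[0,N)$. Each varies by at most $2\pi\epsilon$ on a cell. Let $K_0$ be their average. Then $K_0(x)=0$ unless $x_1=\dots=x_{j-1}=0$, and in that case
\[ |K_0(x)| \le \frac{L}{2\epsilon|x_j|}, \]
where $|x_j|$ is the distance to 0 modulo $N$. Call two cells \emph{near} if their corners agree in the first $j-1$ coordinates and are within $L/\epsilon^2$ modulo $N$ in the $j$th. Each cell is near $O(R^2)$ others. If $y,y'$ are corners of cells that are not near, then $|K_0(y'-y)| \le \epsilon$.

Let $X$ be the set of differences of listed corners. We want an average $K$ of few of these characters with $|K-K_0| \le \epsilon$ on $X$. The vectors $v_\psi = (\psi(x)-K_0(x))_{x\in X}$ have mean 0. So, given the sum $U$ of those already chosen, we can find $\psi$ with $\operatorname{Re}\langle U,v_\psi\rangle \le 1$ by the method of conditional expectations. Namely, we bisect the ranges of $m_1,\dots,m_j$ in turn and keep the half with the smaller mean. The means are given by products of geometric sums, which we evaluate numerically. Each choice increases $|U|^2$ by at most $2+4|X| \le 6|X|$. Thus $\lceil6|X|/\epsilon^2\rceil$ choices produce $K$.

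Since $|K|^2$ is also an average of polynomially many characters, the oracle gives us $\sum_{c\in C}|K(c-y)|^2$ to within $1/10$ for each listed corner $y$. If the cell of $y$ meets $C$, this sum is at least $(1-2\pi\epsilon)^2 > 0.8$. If that cell is not near any cell that meets $C$, the sum is at most $R(2\epsilon+2\pi\epsilon)^2 < 0.01$. We keep the cells whose estimate exceeds $1/2$. They cover $C$, and there are $O(R^3)$ of them.

After the last stage, the cells are points. We prune once more using all characters, so that $K_0$ vanishes away from 0. What remains is exactly $C$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Fix a fibration of $M$ with orientable base, unknown to the algorithm. The rank of $H$ tells us $g$ and whether $e=0$. We need two lemmas that extract more from torsion, one by power series and one numerically.

\begin{lemma} \label{l:series}
Suppose that $e=0$. Given a non-zero $\phi \in H^1(M;\Z)$, we can compute the measure $\nu_{\phi(h)^2}$ in polynomial time.
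\end{lemma}

\begin{proof}
Evaluate the right side of \eqref{e:minor} in $\Q((z))$, with $\psi(x) = \exp(\phi(x)z)$. If $\phi(h)\ne0$, then by \eqref{e:torsion} the result is
\begin{equation} \label{e:series}
A\,z^{2g-2}\exp\Big(\kappa z - 2\sum_{j\ge1}b_{2j}s_jz^{2j}\Big),
\end{equation}
where $A\ne0$ and $\kappa$ are constants and the $s_j$ are the moments of $\nu_{\phi(h)^2}$.

If $\phi(h)=0$, then $g \ge 1$. Over the fraction field of $\Z[H/\Tor H]$, formula \eqref{e:torsion} applies and reads, in multiplicative notation,
\[ (h-1)^{2g-2}\prod_{i=1}^r(1+c_i+\dots+c_i^{p_i-1}). \]
This lies in the group ring, so we may specialize it. The right side of \eqref{e:minor} is then 0 if $g\ge2$. If $g=1$, it has the form \eqref{e:series} with $s_j=0$ for all $j \ge 1$. Either way we learn, correctly, that these moments vanish.

We know $s_0 = 2-2g$, and the measure has at most $2t+5$ atoms by Lemma~\ref{l:size}. So Lemma~\ref{l:prony}(a) needs only $O(t)$ terms of the series. We get them by truncating the matrix entries and computing a determinant over $\Q[z]$ exactly.
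\end{proof}

Suppose now that $g\ge1$. If $e=0$, we apply Lemma~\ref{l:series} to a basis of $H^1(M;\Z)$ and to its pairwise sums. If all of the measures are zero, then $g=1$ and $r=0$, so $M$ is the 3-torus; we set this case aside. Otherwise $w_0<0$, and we learn each $|\phi(h)|$. This determines the image of $h$ in $H/\Tor H$ up to sign. If $e \ne 0$, that image is 0.

In both cases, we can find a primitive class in $H^1(M;\Z)$ that vanishes on $h$. It then vanishes on each $c_i$, so it is pulled back from the underlying surface of the base. Let $M_k$ be the corresponding $k$-fold cyclic cover. It has $kt$ tetrahedra, genus $k(g-1)+1$, and Euler number $ke$. Each exceptional fiber of $M$ has $k$ lifts, all with the same pair $(p_i,q_i)$.

\begin{lemma} \label{l:fibers}
Suppose that $g \ge 1$, that $M$ is not the 3-torus, and that each multiplicity occurs at least three times. Then in polynomial time we can compute $h \in H$ and the pairs $(c_i,p_i)$, for one of the two orientations of the fibers.
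\end{lemma}

\begin{proof}
Choose $N \ge 2$ divisible by $|\Tor H|$, and hence by each $p_i$. If $e=0$, we also make $N$ larger than $2|\phi(h)|$ for each $\phi$ in a basis of $H^1(M;\Z)$, and divisible by one non-zero value $\phi_1(h)$. We can do this with $\log N$ polynomial in $t$. Each of the classes $\pm c_i$, including $\pm h$, can then be recovered from its image in $H/NH$. We embed that group in some $(\Z/N)^n$ with $n = O(t)$.

Let $k$ be an odd prime that does not divide $N$. We can find $\chi \in H^1(M_k;\Z/k)$ with $\chi(h)\ne0$, as follows. If $e=0$, we pull back $\phi_1$. If $e\ne0$, consider \eqref{e:homology} for $M_k$ with coefficients in $\Z/k$. Each $p_i$ is invertible, and the last relation becomes $keh=0$, which is vacuous. So a class with $\chi(h) \ne 0$ exists. The classes with $\chi(h)=0$ come from the underlying surface of the base, and they are exactly the reductions of integral classes. We take any class that is not such a reduction.

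Put $a_i = \chi(h)/p_i \in (\Z/k)^\times$. This is the value of $\chi$ on every lift of the fiber $c_i$. Let $\psi$ be a character of $H/NH$, pulled back to $M_k$, and let $m \in (\Z/k)^\times$. The character $\psi\zeta^{m\chi}$ is non-trivial on $h$ because $k \nmid N$. So \eqref{e:torsion}, applied to $M_k$, gives
\[ G(\psi,m) := \frac1k\log|\tau(\psi\zeta^{m\chi})| = \sum_{i=0}^r w_i\,f(\psi(c_i)\zeta^{ma_i}). \]

As in \cite{K}, we evaluate this numerically using \eqref{e:minor}. All of the factors in \eqref{e:torsion} and in the denominator of \eqref{e:minor} are non-zero differences of $Nk$th roots of unity. Thus the determinant has absolute value at least $(Nk)^{-O(kt)}$. Rounding its entries by $\epsilon \le 1$ changes it by at most $\epsilon\,(kt)^{O(kt)}$. Hence we can compute $G(\psi,m)$ to $d$ digits in time polynomial in $t$, $k$, and $d$.

For $a \in (\Z/k)^\times$, let
\[ E_a(\psi) = \sum_{i\,:\,a_i=a}w_i\psi(c_i) + \sum_{i\,:\,a_i=-a}w_i\psi(-c_i). \]
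Substituting $m \mapsto m/a_i$ in the $i$th term shows that
\[ \frac2k\sum_{d\le\sqrt k}\frac{\mu(d)}d\sum_{m=1}^{k-1}G(\psi^d,m)\,\zeta^{-ma/d} = \sum_{i=0}^r w_i\,B(\psi(c_i),a/a_i). \]
By Lemmas~\ref{l:size} and~\ref{l:mobius}, the right side is $E_a(\psi) + O(tk^{-1/4}\log(Nk))$. So there is a threshold $k_0$, polynomial in $t$, such that for $k\ge k_0$ we can compute every $E_a(\psi)$ to within $1/10$.

Next we separate $h$ from the other fibers. Call $k$ \emph{good} if $a_i \ne \pm a_0$ for all $i\ge1$, that is, if $k$ does not divide $\prod_{i \ge 1}(p_i^2-1)$. At most $(4t+8)\log_2N$ primes fail to be good. We try more than this many of the least odd primes $k\ge k_0$ with $k \nmid N$; they are polynomially bounded. For each one, we compute the integers $E_a(1)$ at the trivial character.

If these integers all vanish, then $w_0=0$, so $g=1$, $r=0$, and $e \ne 0$. In this case $\pm h$ is Poincar\'e dual to the cup product of a basis of $H^1(M;\Z)$, and we are done.

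Otherwise $w_0<0$ and $E_a(1)\ge w_0$, with equality exactly when $k$ is good and $a=\pm a_0$. We choose $k$ and $a$ to minimize $E_a(1)$, and we orient the fibers so that $a=a_0$. Then $E_{a_0}(\psi)/w_0 = \psi(h)$, and Lemma~\ref{l:sparse} finds $h$.

For $a\ne\pm a_0$, $E_a(\psi)$ is the sum of $\psi$ over the classes $\pm c_i$ with $\pm a_i=a$. These are distinct by Lemma~\ref{l:link}, so Lemma~\ref{l:sparse} finds them too. If $\pm c_i$ is one of them, then its order modulo $h$ is $p_i$, and the equation $p_ia=\pm a_0$ in $\Z/k$ tells us the sign.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}.

\smallskip\noindent\emph{Positive genus.}
We have already detected the 3-torus. For any other $M$, the cover $M_5$ satisfies the hypotheses of Lemma~\ref{l:fibers}. That lemma and the linking formula in Lemma~\ref{l:link} give us all pairs $(p_i,q_i)$ of $M_5$, which are the pairs of $M$ repeated five times. If $e\ne0$, we now know $e$ modulo 1, and we know $|e|$ from \eqref{e:order}. This determines $e$ unless $2e\in\Z$. In that case $|5e|>2$, so $1/(5e)$ is determined by its residue modulo 1, which is $\pm\lk(h,h)$ in $M_5$. Thus we have identified $M$.

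\smallskip\noindent\emph{The base in genus $0$.}
If $e=0$, apply Lemma~\ref{l:series} to a generator $\phi$ of $H^1(M;\Z)$, for which $\phi(h) \ne 0$. If the measure has no negative atom, then $r\le2$ and $M\cong S^2\times S^1$. Otherwise the measure gives us the multiplicities.

If $e\ne0$, fix $n \ge 1$ and use Proposition~\ref{p:lmo} to compute $Z(M)$ through degree $2n+2$. Proposition~\ref{p:invert} tells us whether $r\le2$. If so, $M$ is a lens space or $S^3$, and Kuperberg's algorithm \cite[Thm.~1.1]{K} identifies it. If not, we obtain the moments $s_0,\dots,s_{2n+2}$ of $\nu_{1/e}$. This measure has one negative atom, and one positive atom for each distinct multiplicity. Lemma~\ref{l:prony}(b) either reports that there are more than $n$ distinct multiplicities, or finds $e$ and $p_1,\dots,p_r$.

A base with more than three distinct multiplicities is hyperbolic, so the case $n=3$ completes part (a). General $n$ gives part (c), since for pairwise coprime multiplicities the residue of $e$ modulo 1 determines each $q_i$ by the Chinese remainder theorem.

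\smallskip\noindent\emph{Non-hyperbolic bases of genus $0$.}
For part (b), it remains to find the $q_i$ when we know $e$ and the multiplicities are
\[ (2,2,p),\quad (2,3,3),\quad (2,3,4),\quad (2,3,5),\quad (2,2,2,2), \]
\[ (3,3,3),\quad (2,4,4),\quad\text{or}\quad (2,3,6). \]
By inspection, $e$ modulo 1 determines the multiset of fractions $q_i/p_i$, with one exception. If the base is in the second row and $e\in\Z$, then either $q_i=1$ for all $i \ge 1$, or $q_i=p_i-1$ for all $i \ge 1$. The sum $\sum S(q_i/p_i)$ is positive in the first case and negative in the second. If $e\ne0$, we know this sum from $\lambda$ and $e$.

If $e=0$, the two candidates are the two orientations of a torus bundle with monodromy of order $m \in \{3,4,6\}$. Let $\phi$ generate $H^1(M;\Z)$, construct the $m$-fold cyclic cover $T^3$, and let $\sigma$ be the deck transformation on which $\phi$ is 1. Then $\sigma^*$ acts on $H^1(T^3;\R)/\R\phi$ as a rotation of order $m$. So the number
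\[ \langle\phi\cup\xi\cup\sigma^*\xi,\,[T^3]\rangle \]
is non-zero and has the same sign for every $\xi\notin\R\phi$. Negating $\phi$ also inverts $\sigma$, which leaves this sign unchanged, while reversing the orientation of $M$ negates it. We compute the sign and compare it with that of a fixed model. This completes the proof of Theorem~\ref{th:main}. \qed

\begin{proof}[Proof of Corollary~\ref{c:main}]
The fundamental group of a spherical 3-manifold has at most two generators, so we answer no if $H_1(M;\Z/2)$ has dimension greater than 2. Otherwise we construct the cover $M'$ with deck group $H_1(M;\Z/2)$, which has degree at most 4. The orientation character of the base is trivial on $\pi_1(M')$, so $M'$ fibers over an orientable base. Theorem~\ref{th:main}(a) decides whether $M'$ is spherical. A Seifert fibered space is spherical exactly when its fundamental group is finite, so the answer for $M$ is the same. Finally, every spherical 3-manifold has a Seifert fibration over a spherical orbifold with underlying space $S^2$. So if the answer is yes, Theorem~\ref{th:main}(b) identifies $M$.
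\end{proof}

\end{document}
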